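\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,array,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Lay}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\arc}[2]{\mathopen{]}#1,#2\mathclose{[}}

\title{A multiline process for the multispecies ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bijections, exclusion process, multiline queues, subexcedent
functions}

\begin{document}

\begin{abstract}
We construct an irreducible Markov process on multiline queues which
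projects to the multispecies asymmetric simple exclusion process on a
ring, and whose stationary distribution is given by the usual weights of
the queues. This extends the multiline process of Ferrari and Martin
(2007) from the totally asymmetric case to every value of the asymmetry
parameter. The process comes from a bijection on queues encoded by
subexcedent functions. It also yields a bijective proof of Martin's
formula for the steady state and an analogue of Burke's theorem.
\end{abstract}

\maketitle

\section{Introduction}

In the multispecies asymmetric simple exclusion process (ASEP), each site
of a ring carries a nonnegative integer. Two neighboring entries are
swapped at rate $1$ if the larger one is on the right, and at rate $t$ if
it is on the left. For $t=0$, Ferrari and Martin~\cite{FM}, extending work
of Angel~\cite{Angel}, expressed the steady state by means of arrays of
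balls called multiline queues. They explained their formula by a Markov
process on these arrays, the \emph{multiline process}. A bell rings in the
bottom row and climbs through the array, moving at most one ball in each
row. This process preserves the uniform distribution, and its bottom row
is the exclusion process.

For $t>0$, the steady state was found as a matrix product by Prolhac,
Evans, and Mallick~\cite{PEM}. Martin~\cite{Martin} deduced from it a
formula in terms of multiline queues with weights depending on $t$.
Corteel, Mandelshtam, and Williams~\cite{CMW}, building on~\cite{CGW},
refined these weights into a formula for Macdonald polynomials. Further
proofs use vertex models~\cite{ANP,KOS}. All these proofs establish
identities between sums of weights. They leave open the problem of finding
the multiline process for $t>0$, that is, a local dynamics on the queues
that extends the one of~\cite{FM} and accounts for their weights.

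Dynamics of this kind have been built for several related models. Among
them are the one-species process with open boundaries~\cite{CW}, some
inhomogeneous totally asymmetric processes~\cite{AL}, the multispecies
zero range process~\cite{AMM}, and the totally asymmetric process with
open boundaries~\cite{MV}. To our knowledge, none was available for the
multispecies ASEP on a ring with $t>0$. Once the steady state is known,
one can of course lift the ASEP by resampling the whole queue after each
jump, or by using a general coupling~\cite{DF}. Such a lift presupposes
the formula and does not extend the process of~\cite{FM}.

We solve this problem for all $t$, all numbers of species, and all
multiplicities (Theorem~\ref{thmMain}). Our process is driven by the
clocks of the ASEP. A ring climbs through the rows, shifting by at most
one bond from a row to the next, and in each row it sorts two neighboring
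labels. The new feature is that the ring carries one unit of weight or
none, and may trade it with the queue on its way up. This unit decides the
direction of the sorting, so a jump to the left in one row can cause a
jump to the right in the row above.

Our use of exchanges on subexcedent functions follows Nunge's work on permutation
statistics~\cite{Nunge}. There, a subexcedent function is sorted by
exchanges, each of which passes one unit to an auxiliary weight, so that
the total and the other statistics are preserved. We encode the pairings
between two rows by a subexcedent function whose sum is the exponent of
$t$, and the unit carried by the clock resembles the auxiliary weight. A row
together with its code is called a layer. A clock $e$ crosses a layer
$\ell$ through the following chain of bijections:
\begin{equation}\label{eqChain}
(e,\ell)
\overset{\Sigma}{\underset{\ref{ssSigma}}{\longleftrightarrow}}
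(e,\tilde\ell)
\overset{\phi}{\underset{\ref{ssPhi}}{\longleftrightarrow}}
(e',\tilde\ell')
\overset{\Sigma^{-1}}{\underset{\ref{ssSigma}}{\longleftrightarrow}}
(e',\ell').
\end{equation}
The numbers refer to the subsections where the maps are defined. The map
$\Sigma$ breaks the ties between equal labels, using a sum-preserving
analogue of the elementary exchanges of~\cite{Nunge}. The map $\phi$ is a
local move. It can be viewed as a bijective form of the local relation
behind the matrix product solution~\cite{PEM,AAMP}. The idea of turning
such relations into Markov moves also appears, in a randomized form,
in~\cite{BP}. Our proofs do not use these results.

Section~\ref{secBack} recalls multiline queues and introduces their
codes. Sections~\ref{secSort} and~\ref{secPass} construct $\Sigma$ and
$\phi$. In Section~\ref{secMain} we define the process, prove the main
theorem, and show that in the stationary regime every row is an ASEP.
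Section~\ref{secVar} treats other conventions for pairing the balls.

\section{Notations and background}\label{secBack}

\subsection{Words, clocks, and the ASEP}

Let $n\geq3$. The \emph{sites} are $1,\dots,n$, read modulo $n$, and the
\emph{bond} $i$ is the pair of sites $(i,i+1)$. For $p\neq p'$, the
\emph{arc} $\arc{p}{p'}$ is the set of sites met strictly between $p$ and
$p'$ when walking to the right from $p$. A \emph{word} assigns a
nonnegative integer to each site. Its nonzero entries are its
\emph{labels}.

A \emph{clock} is a pair $e=(i,\eps)$, where $i$ is a bond and
$\eps\in\{0,1\}$. We write $|e|=\eps$, and we denote by $\E$ the set of
the $2n$ clocks. The word $e\cdot\mu$ is obtained from $\mu$ by putting
the two entries of the bond $i$ in weakly decreasing order if $\eps=0$,
and in weakly increasing order if $\eps=1$. For any nondecreasing map
$\pi$, applied to each entry, we have
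\begin{equation}\label{eqMerge}
\pi(e\cdot\mu)=e\cdot\pi(\mu).
\end{equation}

Fix $t\geq0$ and a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$
with $\lambda_n=0$ and $L=\lambda_1\geq1$. The \emph{ASEP} is the
following process on the rearrangements of $\lambda$: the clocks ring
independently, $e$ at rate $t^{|e|}$, and a ring of $e$ replaces $\mu$ by
$e\cdot\mu$. The condition $\lambda_n=0$ is no restriction, since only the
relative order of the entries matters.

\subsection{Multiline queues}

Let $k_r$ be the number of parts of $\lambda$ that are at least $r$, so
that $n>k_1\geq\dots\geq k_L>k_{L+1}=0$. A \emph{ball system} is a
sequence $(B_1,\dots,B_L)$ of sets of sites with $|B_r|=k_r$. We picture
$B_r$ as a row of balls, row $1$ being at the bottom. The rows are labeled
from top to bottom, starting with the zero word in row $L+1$.

\begin{algorithm}\label{algoServe}
Let $\mu$ be the word of row $r+1$. At first all balls of $B_r$ are
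\emph{free}.
\begin{itemize}
\item The balls of row $r+1$ are \emph{served} one at a time, by
decreasing labels. When the turn of a label comes, its balls that stand
above a free ball are served first, and then the others, each group from
site $n$ down to site $1$.
\item Suppose that the ball at site $p$, with label $x$, is served. If
there is a free ball at $p$, it takes this ball, and the pairing is
\emph{trivial}. Otherwise it chooses a free ball $p'$, and it \emph{skips}
the free balls of $\arc{p}{p'}$. The ball taken receives the label $x$ and
is no longer free.
\item The balls that remain free receive the label $r$.
\end{itemize}
The word of row $r$ consists of these labels, with zeros outside $B_r$.
\end{algorithm}

A \emph{multiline queue} $M$ is a ball system together with all the
choices made in this algorithm. Its \emph{type} is the word of row $1$,
which is a rearrangement of $\lambda$. Write
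$[\kappa]=1+t+\dots+t^{\kappa-1}$. A nontrivial pairing that skips $c$
balls, at a time when $\kappa$ balls are free, has weight $t^c/[\kappa]$.
The product of these weights is $\wt(M)$. This is the weight
of~\cite{CMW} at $q=x_1=\dots=x_n=1$, up to the convention for the order
among equal labels, on which see Section~\ref{secVar}.

\subsection{Subexcedent functions and coded queues}

The $s$-th ball served in row $r+1$ finds $k_r-s+1$ free balls. The
numbers of skipped balls therefore form the beginning of a subexcedent
function, with missing entries at the trivial pairings. We fill in these
entries arbitrarily.

\begin{definition}
A \emph{layer} of level $r$ is a pair $\ell=(B,c)$, where $B$ is a set of
$k_r$ sites and $c=(c_1,\dots,c_{k_{r+1}})$ is a sequence of
\emph{digits} with $0\leq c_s\leq k_r-s$. We write $|\ell|$ for the sum of
the digits and $\Lay_r$ for the set of layers of level $r$.

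Given the word $\mu$ of row $r+1$, the layer directs
Algorithm~\ref{algoServe} as follows. If the $s$-th pairing is not
trivial, it skips exactly $c_s$ balls. If it is trivial, the digit $c_s$
is not used and is called \emph{idle}. The resulting word is denoted by
$\nu(\mu;\ell)$.

A \emph{coded queue} is an element $Q=(\ell_1,\dots,\ell_L)$ of
$\Omega=\Lay_1\times\dots\times\Lay_L$. We set $|Q|=\sum_r|\ell_r|$. The
words of $Q$ are $\mu^{L+1}=0\cdots0$ and $\mu^r=\nu(\mu^{r+1};\ell_r)$.
\end{definition}

Our running example has $n=5$ and $\lambda=(3,2,1,0,0)$. It is the coded
queue
\begin{equation}\label{eqExample}
Q=\quad
\begin{array}{c|ccccc|l}
\mu^3&0&3&0&0&0&\\
\mu^2&0&0&2&0&3&c=(1)\\
\mu^1&1&0&2&3&0&c=(2,1).
\end{array}
\end{equation}
The last digit is idle. We have $|Q|=4$, and the underlying multiline
queue has weight $t^3/([2][3])$.

Let $P$ be the probability on $\Omega$ proportional to $t^{|Q|}$. Under
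$P$, the sets $B_r$ and the digits are all independent. Each $B_r$ is
uniform, and a digit with $\kappa$ possible values equals $c$ with
probability $t^c/[\kappa]$. The coded queues lying over a multiline queue
$M$ are obtained by letting the idle digits vary freely. Hence the
probability of $M$ is
\begin{equation}\label{eqLaw}
\overline P(M)=\wt(M)\prod_{r=1}^L\binom{n}{k_r}^{-1},
\end{equation}
and given $M$, the idle digits are still independent with the same laws.

\section{Sorting the balls with equal labels}\label{secSort}

In this section and the next one, the level $r$ is fixed. We write
$k=k_r$ and $m=k_{r+1}$.

It is known that the order in which equal labels are served has no effect
on the distribution of the labels~\cite{Martin}. We need a bijection that
realizes this fact.

\subsection{An exchange on subexcedent functions}

Suppose that the balls at sites $p$ and $p'$ are about to be served, in
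this order, with digits $(c,d)$. Let $F$ be the set of free balls and
$\kappa=|F|$, so that $0\leq c\leq\kappa-1$ and $0\leq d\leq\kappa-2$. We
compute digits $(c',d')$ for the order $p',p$.

\begin{algorithm}\label{algoExchange}
Let $f=|F\cap\arc{p}{p'}|$ and $g=|F\cap\arc{p'}{p}|$.
\begin{enumerate}[label=\arabic*.]
\item If $p,p'\in F$, then $(c',d')=(c,d)$.
\item If $p,p'\notin F$, then
\[
(c',d')=\begin{cases}
(d,c)&\text{if $c<f$ and $d<g$,}\\
(c+g,d-g)&\text{if $c<f$ and $d\geq g$,}\\
(c-f,d+f)&\text{if $c\geq f$ and $d<g-1$,}\\
(d+1,c-1)&\text{if $c\geq f$ and $d\geq g-1$.}
\end{cases}
\]
\item If $p\notin F$ and $p'\in F$, then
\[
(c',d')=\begin{cases}
(d,c)&\text{if $c<f$,}\\
(d+1,c-1)&\text{if $c>f$,}\\
(0,f+d)&\text{if $c=f$ and $d<g$,}\\
(\kappa-1,d-g)&\text{if $c=f$ and $d\geq g$.}
\end{cases}
\]
\item If $p\in F$ and $p'\notin F$, use the inverse of the map of item 3
for the order $p',p$.
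\end{enumerate}
\end{algorithm}

For example, take $F=\{1,3,4,6\}$, $p=2$, $p'=5$, and $(c,d)=(2,2)$. Then
$p$ takes $6$ and $p'$ takes $4$. The new digits are $(3,1)$, and with
them $p'$ takes $4$ and then $p$ takes $6$.

\begin{lemma}\label{lemExchange}
The map $(c,d)\mapsto(c',d')$ is a bijection. It preserves the sum of the
two digits and the set of the two balls taken.
\end{lemma}

\begin{proof}
In item 1 both pairings are trivial in either order.

In item 2 no pairing is trivial, so the pairs of digits correspond
bijectively to the pairs $(s,s')$ of distinct free balls, listed in the
order in which they are taken. The four lines of the formula correspond to
the following positions:
\begin{itemize}
\item $s\in\arc{p}{p'}$ and $s'\in\arc{p'}{p}$;
\item $s,s'\in\arc{p}{p'}$;
\item $s,s'\in\arc{p'}{p}$;
\item $s\in\arc{p'}{p}$ and $s'\in\arc{p}{p'}$.
\end{itemize}
In the second and third lines, the new digits make $p'$ take $s$ and then
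$p$ take $s'$, since the skip counts from $p$ and from $p'$ differ by a
full arc. In the first and last lines, they make $p'$ take $s'$ and then
$p$ take $s$. Indeed, in the first line neither ball passes over the
choice of the other. In the last line each does, so $p'$ now skips one
more ball and $p$ one less. Thus $(s,s')$ is kept if its two balls lie in
the same arc and is reversed otherwise. This is a bijection, and the sum
is visibly preserved.

In item 3 we have $f+g=\kappa-1$, so the sum is preserved. In either order
the ball at $p'$ is taken, together with one other ball $s$. In the order
$p',p$, the digit $c'$ is idle and $d'$ is the number of balls of
$F\setminus\{p'\}$ in $\arc{p}{s}$. In the order $p,p'$, this number is
$c$ if $c<f$, and $c-1$ if $c>f$, the digit $d$ being idle in both cases.
If $c=f$, then $p$ takes the ball at $p'$, and $s$ is chosen from $p'$
with the digit $d$. The number is then $f+d$ if $d<g$, and $d-g$
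otherwise. So $s$ is preserved. Finally, the first and last lines cover
each pair with $d'<f$ exactly once, and the other two lines cover each
pair with $d'\geq f$ exactly once. Item 4 follows.
\end{proof}

\subsection{Description of the bijection $\Sigma$}\label{ssSigma}

The labels of row $r+1$ are the $m$ parts of $\lambda$ greater than $r$.
Let $\pi$ be the nondecreasing map that fixes $0$ and $r$ and sends
$r+1,\dots,r+m$ to these parts, listed in weakly increasing order.

A \emph{ranking} of a word $\mu$ of row $r+1$ is a word $\tilde\mu$ whose
labels are $r+1,\dots,r+m$, each used once, and such that
$\pi(\tilde\mu)=\mu$. The \emph{standard} ranking is the one in which the
ranks of equal labels increase from site $1$ to site $n$.
Algorithm~\ref{algoServe} applies to $\tilde\mu$, whose balls are simply
served by decreasing ranks.

\begin{algorithm}\label{algoSigma}
Let $\tilde\mu$ be a ranking of $\mu$ and let $\ell\in\Lay_r$. For each
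label $x$ of $\mu$, from the largest to the smallest, do the following.
\begin{itemize}
\item Step 1: list the balls labeled $x$ in the order given by
Algorithm~\ref{algoServe} for $\mu$ and $\ell$.
\item Step 2: if the ranks decrease along the list, stop. Otherwise, swap
the first two consecutive balls whose ranks increase, change their two
digits by Algorithm~\ref{algoExchange}, and repeat Step 2.
\end{itemize}
The resulting layer is $\Sigma_{\tilde\mu}(\ell)$.
\end{algorithm}

\begin{proposition}\label{propSigma}
The map $\Sigma_{\tilde\mu}$ is a permutation of $\Lay_r$. It does not
change the set $B$, and $\tilde\ell=\Sigma_{\tilde\mu}(\ell)$ satisfies
\[
|\tilde\ell|=|\ell|
\qquad\text{and}\qquad
\pi\bigl(\nu(\tilde\mu;\tilde\ell)\bigr)=\nu(\mu;\ell).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemExchange}, an exchange preserves the sum of the digits
and the set of balls that are free after the two pairings involved. So it
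does not affect the other pairings, and the set of balls taken by each
label $x$ never changes. This gives both equalities.

The list of Step 1 depends only on $\mu$ and on the set of balls that are
free when the turn of $x$ comes. This set can be read from the digits of
the larger labels, either before or after the algorithm. Once it is known,
the sequence of swaps is known, and the digits of $x$ go through a
composition of bijections. We can therefore invert the algorithm one label
at a time.
\end{proof}

If all the balls of $\mu$ stand above balls of $B$, then all pairings are
trivial in any order. Only item 1 of Algorithm~\ref{algoExchange} is then
used, and $\Sigma_{\tilde\mu}(\ell)=\ell$.

\section{Passing a clock through a layer}\label{secPass}

Until Subsection~\ref{ssGeneral}, the labels of $\mu$ are distinct and
greater than $r$. We index the digits by the labels. Thus $c_x$ is the
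digit of $x$, and $0\leq c_x\leq\kappa_x-1$, where $\kappa_x$ is $k$ minus
the number of labels of $\mu$ greater than $x$.

\subsection{Layers as pairs of words}

\begin{lemma}\label{lemWords}
The map $\ell\mapsto(\nu(\mu;\ell),c)$ identifies $\Lay_r$ with the set of
pairs $(\nu,c)$ in which $\nu$ contains each label of $\mu$ once, $k-m$
labels $r$, and zeros elsewhere, and in which the following conditions
hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For every site $p$, either $\nu_p=0$ or $\nu_p\geq\mu_p$.
\item If $\mu_p=\nu_{p'}=x>r$ with $p\neq p'$, then $c_x$ is the number of
sites $s\in\arc{p}{p'}$ such that $0<\nu_s<x$.
\end{enumerate}
The pairing of $x$ is trivial exactly when $x$ occupies the same site in
$\mu$ and $\nu$, and its digit is then arbitrary.
\end{lemma}

\begin{proof}
When $x$ is served, the free balls are the sites $s$ with
$0<\nu_s\leq x$. A ball below $x$ has already been taken by a larger label
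or is taken by $x$, which gives (A). Condition (B) counts the skipped
balls. Conversely, let $(\nu,c)$ satisfy (A) and (B), and let $B$ be the
support of $\nu$. By (A), a site $p$ with $\mu_p=x$ satisfies
$0<\nu_p\leq x$ if and only if $\nu_p=x$. An induction on decreasing
labels then shows that the layer $(B,c)$ produces $\nu$.
\end{proof}

\subsection{Description of the bijection $\phi$}\label{ssPhi}

Given a word $\nu$, we say that the clock $e=(i,\eps)$ is \emph{sent} to
the bond
\begin{equation}\label{eqSent}
j=\begin{cases}
i+1&\text{if $\eps=0$ and $\nu_{i+1}=0$,}\\
i-1&\text{if $\eps=1$ and $\nu_i=0$,}\\
i&\text{otherwise.}
\end{cases}
\end{equation}
In the first two cases $e\cdot\nu=\nu$. So $\nu'=e\cdot\nu$ always differs
from $\nu$ at most by a swap on the bond $j$.

When $\nu_j\neq\nu_{j+1}$, we denote by $y$ the smallest nonzero entry of
$\nu$ on the bond $j$, and by $b$ the other entry. Thus $b=0$ or $b>y$. We
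set $\eta=1$ if $\nu_j=y$, and $\eta=0$ otherwise. We define $\eta'$ in
the same way from $\nu'$.

\begin{lemma}\label{lemSent}
For given $\nu$ and $j$, exactly two clocks are sent to $j$. If
$\nu_j=\nu_{j+1}$, they have different values of $|e|$. Otherwise they
give different words $\nu'$, and
\[
|e|=\eta\quad\text{if $b=0$},\qquad |e|=\eta'\quad\text{if $b\neq0$}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eqSent}, the clocks sent to $j$ are as follows:
\[
\begin{array}{c|c}
(\nu_j,\nu_{j+1})&\text{clocks}\\ \hline
(0,0)&(j-1,0)\text{ and }(j+1,1)\\
(0,y)&(j-1,0)\text{ and }(j,0)\\
(y,0)&(j+1,1)\text{ and }(j,1)\\
\text{both nonzero}&(j,0)\text{ and }(j,1).
\end{array}
\]
In the two middle lines, the first clock leaves $y$ in place and the
second one moves it. In the last line, if the entries differ, the smaller
one ends at site $j$ exactly when $|e|=1$.
\end{proof}

We now define the local move. It takes a clock $e$ and a layer
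$\ell=(\nu,c)$ under $\mu$. It returns a clock $e'$ and a layer
$\ell'=(\nu',c')$ under the word $\mu'=e'\cdot\mu$.

\begin{algorithm}\label{algoPhi}
Let $\nu'=e\cdot\nu$, let $j$ be the bond to which $e$ is sent, and let
$a=\max(\mu_j,\mu_{j+1})$. Set $e'=(j,\eps')$, where $\eps'$ is defined as
follows.
\begin{itemize}
\item Case 1: if $\nu_j=\nu_{j+1}$, then $\eps'=|e|$.
\item Case 2: if $\nu_j\neq\nu_{j+1}$ and $y<a$, then $\eps'=\eta'$.
\item Case 3: if $\nu_j\neq\nu_{j+1}$ and $y>a$, then $\eps'=\eta$.
\item Case 4: if $\nu_j\neq\nu_{j+1}$ and $y=a$, put $h=\eta+c_a$. Then
\[
\eps'=\begin{cases}
0&\text{if $h=0$,}\\
1-\eta'&\text{if $0<h<\kappa_a$,}\\
1&\text{if $h=\kappa_a$,}
\end{cases}
\qquad\text{and}\qquad c'_a=h-\eps'.
\]
\end{itemize}
Every other digit is kept if its label occupies the same site in $\mu'$
and $\nu'$, and is computed by (B) otherwise. We write
$\phi_\mu(e,\ell)=(e',\ell')$.
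\end{algorithm}

Let us ring $e=(2,0)$ in the bottom layer of~\eqref{eqExample}. Here
$\mu=00203$ and $\nu=10230$, so that $j=2$ and $\nu'=12030$. We are in
Case 4 with $\eta=0$, $\eta'=1$, $h=1$, and $\kappa_2=2$. Hence
$e'=(2,0)$, and the digits do not change.

This clock now enters the next layer, where $\mu=03000$ and $\nu=00203$.
We get $j=2$ and $\nu'=02003$. We are in Case 2, so $e'=(2,1)$ and
$\mu'=00300$. The digit of $3$ drops from $1$ to $0$: its unit has passed
to the clock.

\subsection{The statistics through $\phi$}

\begin{proposition}\label{propWeight}
The pair $(\nu',c')$ satisfies \textup{(A)} and \textup{(B)} with respect
to $\mu'$, and
\[
|e|+|\ell|=|e'|+|\ell'|.
\]
Apart from $a$ in Case 4, the same labels are paired trivially before and
after the move.
\end{proposition}

\begin{proof}
The move only rearranges the entries of $\mu$ and $\nu$ on the bond $j$.
We first record how the digit of a label $x$ of $\mu$ depends on this
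arrangement, assuming (A).
\begin{enumerate}[label=(\roman*)]
\item If $x$ lies on the bond in neither word, its digit does not change.
Indeed, either the pairing is trivial, or the arc in (B) contains both
sites of the bond or none.
\item If $x$ lies on the bond in $\nu$ only, then $c_x$ is a constant,
plus one when $\nu_{j+1}=x$ and $0<\nu_j<x$.
\item If $x$ lies on the bond in $\mu$ only, then $c_x$ is a constant,
plus one when $\mu_j=x$ and $0<\nu_{j+1}<x$.
\item If $x$ lies on the bond in both words and is not paired trivially,
then $c_x=0$ when $\mu_j=\nu_{j+1}=x$, and $c_x=\kappa_x-1$ when
$\mu_{j+1}=\nu_j=x$.
\end{enumerate}
For the last equality, note that $\nu_{j+1}$ is zero or greater than $x$
by (A), so that all the other free balls are skipped. Let $a'$ be the
entry of $\mu$ on the bond other than $a$.

\emph{Case 1.} If $\nu_j=\nu_{j+1}=0$, then (A) is preserved, and no digit
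changes by (i) and (iii). Otherwise both entries equal $r$. Then (A)
forces $a=0$, so that neither word changes. In both situations
$|e'|=|e|$.

\emph{Case 2.} By (A), $y$ stands below $a'$ and $b$ stands below $a$. We
have $a'\leq y$, and $b=0$ or $b\geq a$. The choice $\eps'=\eta'$ puts $a$
above $b$ again. So the two columns of the bond are either both fixed or
swapped as blocks, which preserves (A) and the trivial pairings. The
digits of $a'$ and $y$, when they exist, do not change: either $a'=y$ and
the digit is kept, or (ii) and (iii) apply and add nothing.

If $b=0$, then $c_a$ is a constant plus $1-\eta$ by (iii). Since
$|e|=\eta$ and $|e'|=\eta'$, the total is preserved. If $b=a$, the digit
of $a$ is kept. If $b>a$, then $c_a$ is a constant plus $1-\eta$, and
$c_b$ is a constant plus $\eta$ by (ii). In these last two situations
$|\ell'|=|\ell|$ and $|e|=\eta'=|e'|$.

\emph{Cases 3 and 4.} Now $y\geq a$, so (A) holds for every arrangement of
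the bond. The only label on the bond that can be paired trivially is $a$,
in Case 4. By (ii) and (iii), the only digits that can change are $c_b$
when $b\neq0$, which is a constant plus $\eta$, and $c_a$ in Case 4.
Whether or not $b=0$, Lemma~\ref{lemSent} then gives
\[
(|e'|+|\ell'|)-(|e|+|\ell|)=
\begin{cases}
\eps'-\eta&\text{in Case 3,}\\
(\eps'+c'_a)-(\eta+c_a)&\text{in Case 4.}
\end{cases}
\]
Both quantities are zero by definition.

It remains to check that $c'_a$ is admissible in Case 4. We have
$0\leq h\leq\kappa_a$, and the definition of $\eps'$ ensures that
$0\leq c'_a\leq\kappa_a-1$. The label $a$ is at site $j+\eps'$ in $\mu'$
and at site $j+1-\eta'$ in $\nu'$. Its pairing is thus trivial unless
$\eps'=\eta'$. If $\eps'=\eta'=0$, then $h=0$ and $c'_a=0$. If
$\eps'=\eta'=1$, then $h=\kappa_a$ and $c'_a=\kappa_a-1$. These are the
values required by (iv).
\end{proof}

\begin{proposition}\label{propPhi}
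The map $\phi_\mu$ is a permutation of $\E\times\Lay_r$.
\end{proposition}

\begin{proof}
It suffices to recover $(e,\ell)$ from $\mu$, $e'=(j,\eps')$, and $\ell'$.
These data give $\mu'$, and hence $\nu'$. The case of
Algorithm~\ref{algoPhi} depends only on the unordered pairs of entries on
the bond $j$, so it is known. We then find $\nu$ as follows.
\begin{itemize}
\item In Case 1, $\nu=\nu'$, and moreover $|e|=\eps'$.
\item In Case 2, $\nu$ is the only arrangement in which $y$ is not below
the entry $a$ of $\mu$.
\item In Case 3, $\eta=\eps'$.
\item In Case 4, we know $h=\eps'+c'_a$, and we use (iv). If $\mu_j=a$,
then $\eta=0$ forces $c_a=0$, so that $\eta=0$ if and only if $h=0$. If
$\mu_{j+1}=a$, then $\eta=1$ forces $c_a=\kappa_a-1$, so that $\eta=1$ if
and only if $h=\kappa_a$. This gives $\eta$, and then $c_a=h-\eta$.
\end{itemize}
The remaining idle digits have been kept, by Proposition~\ref{propWeight},
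and the other digits are given by (B). Finally, Lemma~\ref{lemSent}
determines $e$.
\end{proof}

\subsection{Arbitrary labels}\label{ssGeneral}

Let $\mu$ now be any word of row $r+1$, and let $\tilde\mu$ be its
standard ranking. Following Diagram~\eqref{eqChain}, we define
$\Phi_\mu(e,\ell)=(e',\ell')$ by
\[
\tilde\ell=\Sigma_{\tilde\mu}(\ell),\qquad
(e',\tilde\ell')=\phi_{\tilde\mu}(e,\tilde\ell),\qquad
\ell'=\Sigma_{e'\cdot\tilde\mu}^{-1}(\tilde\ell').
\]
The last step makes sense because $e'\cdot\tilde\mu$ is a ranking of
$e'\cdot\mu$, by~\eqref{eqMerge}.

\begin{proposition}\label{propLayer}
The map $\Phi_\mu$ is a permutation of $\E\times\Lay_r$. The bond of $e'$
is given by~\eqref{eqSent}, with $\nu=\nu(\mu;\ell)$, and
\[
|e|+|\ell|=|e'|+|\ell'|,\qquad
\nu(e'\cdot\mu;\ell')=e\cdot\nu(\mu;\ell).
\]
\end{proposition}

\begin{proof}
Each of the three steps is a permutation of $\E\times\Lay_r$ that
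preserves the total, by Propositions~\ref{propSigma}, \ref{propWeight},
and~\ref{propPhi}. Formula~\eqref{eqSent} depends only on the set $B$,
which $\Sigma$ does not change. Finally, using~\eqref{eqMerge},
\[
\nu(e'\cdot\mu;\ell')
=\pi\bigl(\nu(e'\cdot\tilde\mu;\tilde\ell')\bigr)
=\pi\bigl(e\cdot\nu(\tilde\mu;\tilde\ell)\bigr)
=e\cdot\nu(\mu;\ell).\qedhere
\]
\end{proof}

\section{Main result}\label{secMain}

\subsection{The multiline process}

We let a clock climb through all the layers.

\begin{algorithm}\label{algoGlobal}
Let $e\in\E$ and let $Q=(\ell_1,\dots,\ell_L)$ be a coded queue with words
$\mu^1,\dots,\mu^{L+1}$. Set $e_1=e$ and, for $r=1,\dots,L$,
\[
(e_{r+1},\ell'_r)=\Phi_{\mu^{r+1}}(e_r,\ell_r).
\]
Then $\Phi(e,Q)=(e_{L+1},Q')$, where $Q'=(\ell'_1,\dots,\ell'_L)$.
\end{algorithm}

For the queue~\eqref{eqExample} and $e=(2,0)$, we have already found
$e_2=(2,0)$ and $e_3=(2,1)$. The top layer falls under Case 3 and gives
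$e_4=(2,1)$. The result is
\[
Q'=\quad
\begin{array}{c|ccccc|l}
\mu^3&0&0&3&0&0&\\
\mu^2&0&2&0&0&3&c=(0)\\
\mu^1&1&2&0&3&0&c=(2,1).
\end{array}
\]

\begin{proposition}\label{propGlobal}
The map $\Phi$ is a permutation of $\E\times\Omega$, and
\[
|e|+|Q|=|e_{L+1}|+|Q'|.
\]
For every $r$, the word of row $r$ in $Q'$ is $e_r\cdot\mu^r$, and the
bonds of $e_r$ and $e_{r+1}$ are equal or adjacent.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{propLayer} to each layer. The equality follows
by summing over $r$. The statement on the words follows by downward
induction, starting from the zero word. To invert $\Phi$, we also go
downward. If $\mu^{r+1}$, $e_{r+1}$, and $\ell'_r$ are known, then
inverting $\Phi_{\mu^{r+1}}$ gives $e_r$ and $\ell_r$, and hence $\mu^r$.
\end{proof}

\begin{definition}
In the \emph{coded process} on $\Omega$, each clock $e$ rings at rate
$t^{|e|}$, and a ring of $e$ replaces $Q$ by the queue $Q'$ of
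Algorithm~\ref{algoGlobal}.

The \emph{multiline process} on multiline queues has the same clocks. At
each ring, we draw the idle digits independently, with the laws
$t^c/[\kappa]$. We then apply Algorithm~\ref{algoGlobal} and forget the
idle digits of the result.
\end{definition}

\begin{theorem}\label{thmMain}
For every $\lambda$ and every $t\geq0$, the following statements hold.
\begin{enumerate}
\item In both processes, the word of the bottom row evolves as the ASEP.
\item The distribution $P(Q)\propto t^{|Q|}$ is stationary for the coded
process, and $\overline P(M)\propto\wt(M)$ is stationary for the multiline
process.
\item If $t=0$ and all digits are zero, both processes reduce to the
multiline process of Ferrari and Martin.
\item If $t>0$, both processes are irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the first three statements]
By Proposition~\ref{propGlobal}, a ring of $e$ replaces $\mu^1$ by
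$e\cdot\mu^1$, whatever the rest of the queue is. This proves (1).

In both processes the rings occur at the constant total rate $n(1+t)$. The
clock that rings is independent of the state, and its law is proportional
to $t^{|e|}$. If $Q$ has law $P$, then the law of $(e,Q)$ is proportional
to $t^{|e|+|Q|}$. This law is invariant under $\Phi$, so $Q'$ has law $P$.
If $M$ has law $\overline P$, then drawing its idle digits produces a
coded queue with law $P$, as noted after~\eqref{eqLaw}. This proves (2).

If $|e|=0$ and $|Q|=0$, then all the $|e_r|$ and all the new digits are
zero. Call the clock $(i,0)$ the bell at site $i+1$. By~\eqref{eqSent}, a
bell that finds a ball moves it one step to the left if possible, and
rings at the same site in the row above. A bell that finds no ball rings
one site further right in the row above. This is the rule of~\cite{FM},
which proves (3).
\end{proof}

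The ASEP is irreducible for $t>0$, so statements (1) and (2) give a
bijective proof of the formula of~\cite{Martin,CMW}.

\begin{corollary}
For $t>0$, the steady-state probability of a word $\nu$ in the ASEP is the
sum of $\overline P(M)$ over the multiline queues $M$ of type $\nu$.
\end{corollary}

\subsection{Irreducibility}

Let $\E_0$ be the set of clocks with $|e|=0$, and let $\Omega_0$ be the
set of coded queues with $|Q|=0$. We call a subset $\M$ of $\Omega$
\emph{stable} if $\Phi$ maps $\E_0\times\M$ into itself. In that case
$\Phi$ permutes $\E_0\times\M$. It follows that the difference of two
stable sets is stable. The set $\Omega_0$ is stable by
Proposition~\ref{propGlobal}.

If $L\geq2$, the layers $2,\dots,L$ of $Q$ form a coded queue $Q^+$ for
the partition with parts $\max(\lambda_i-1,0)$, after a shift of the
labels. We write $\Phi^+$ for the corresponding bijection.

\begin{lemma}\label{lemStable}
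Let $\M$ be stable. For $(e,Q)\in\E_0\times\M$, all the clocks $e_r$
belong to $\E_0$. Moreover, if $L\geq2$, the set $\M^+=\{Q^+:Q\in\M\}$ is
stable for $\Phi^+$.
\end{lemma}

\begin{proof}
By Proposition~\ref{propLayer}, we have
$|e_{r+1}|=\sum_{s\leq r}(|\ell_s|-|\ell'_s|)$. The sum of the right-hand
side over $\E_0\times\M$ is zero, since $\Phi$ permutes this set. Hence
each $|e_{r+1}|$ is zero.

Every element of $\E_0\times\M$ equals $\Phi(e,Q)$ for some $(e,Q)$ in the
same set, and its projection is $\Phi^+(e_2,Q^+)$ with $e_2\in\E_0$. So
the finite set $\E_0\times\M^+$ is contained in its image under $\Phi^+$,
and is therefore equal to it.
\end{proof}

\begin{proposition}\label{propStable}
The only nonempty stable set is $\Omega_0$.
\end{proposition}

\begin{proof}
Let $Q^*\in\Omega_0$ be the queue whose rows are the following cyclic
intervals: $B_1$ and $B_2$ start at site $2$, and for $r\geq2$, the
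interval $B_{r+1}$ starts just after the end of $B_r$. It is enough to
show that every nonempty stable set $\M$ contains $Q^*$. Indeed, the
stable sets $\M\setminus\Omega_0$ and $\Omega_0\setminus\M$ then miss
$Q^*$, and must be empty.

We use induction on $L$. If $L\geq2$, then by Lemma~\ref{lemStable} and
the induction hypothesis, $\M^+$ is the set of all queues with zero
digits. So $\M$ contains a queue whose layers $2,\dots,L$ are those of
$Q^*$. This also holds trivially if $L=1$.

\emph{First step: we move the balls of row $1$.} Ring a clock $(i,0)$ with
$i\neq1$, $i\notin B_1$, and $i+1\in B_1$. It moves a ball of row $1$ to
the left, and $e_2=(i,0)$. A clock of $\E_0$ moves a ball of an interval
only if it acts on the bond just before this interval. So row $2$ does not
move. By the table in the proof of Lemma~\ref{lemSent}, no clock of $\E_0$
is sent to the bond just after the interval $B_2$. This is the bond just
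before $B_3$, so row $3$ does not move, and the same argument applies to
all higher rows. Repeating such rings, we reach a queue $Q\in\M$ with the
same ball system as $Q^*$. Its digits in the layers $2,\dots,L$ are zero,
because $Q^+\in\M^+$.

\emph{Second step: the digits of layer $1$ in $Q$ are zero.} We ring
$(j,0)$ for $j=1,\dots,k_2$ in turn. We claim that, just before the ring
of $(j,0)$, we have $B_2\subseteq B_1$, the site $j$ is empty in both
rows, the site $j+1$ is occupied in both, and layer $1$ has the same
digits as in $Q$. This is true for $j=1$.

Assume that it is true for $j$. All pairings of layer $1$ are trivial, so
$\Sigma$ does not change the digits. Let $a$ be the standard rank of the
ball of row $2$ at site $j+1$. If we rang $(j-1,0)$, this clock would be
sent to the bond $j$. We would be in Case 4 with $\eta=\eta'=0$ and
$h=c_a$. Lemma~\ref{lemStable} requires $\eps'=0$, and this forces
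$c_a=0$. The ring of $(j,0)$ therefore falls under Case 4 with $h=0$. It
moves both balls from $j+1$ to $j$, and changes neither the digits nor the
standard ranks. This proves the claim.

Each of the $k_2$ digits has been shown to vanish along the way. Hence
$Q=Q^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmMain}]
Let $t>0$ and let $\mathcal C$ be a closed communicating class of the
coded process. Let $\M$ be the set of queues of $\mathcal C$ for which
$|Q|$ is minimal. For $e\in\E_0$ and $Q\in\M$, we have $Q'\in\mathcal C$
and $|Q'|=|Q|-|e_{L+1}|$. By minimality, $|e_{L+1}|=0$ and $Q'\in\M$. So
$\M$ is stable, and $\M=\Omega_0$ by Proposition~\ref{propStable}. There
is thus only one closed class. As the stationary distribution $P$ is
positive everywhere, no state is transient, and the coded process is
irreducible.

Each of its transitions projects to a transition of positive rate of the
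multiline process, which is therefore irreducible as well.
\end{proof}

\subsection{Other properties of the process}

The upper rows are driven by clocks that depend on the state of the rows
below them. These clocks are nevertheless Poisson processes, as in Burke's
theorem on the output of a queue. Let $P_r$ be the marginal of $P$ on the
layers $1,\dots,r$.

\begin{proposition}\label{propBurke}
Let $1\leq r\leq L$. Start the coded process with arbitrary fixed layers
$r+1,\dots,L$, and with layers $1,\dots,r$ distributed according to $P_r$.
Then the clocks passed to row $r+1$ ring as independent Poisson processes,
$e$ at rate $t^{|e|}$. At any time, the layers $1,\dots,r$ have law $P_r$
and are independent of the past of these processes.
\end{proposition}

\begin{proof}
Fix the layers $r+1,\dots,L$. The proof of Proposition~\ref{propGlobal}
shows that
\[
(e_1,\ell_1,\dots,\ell_r)\longmapsto(e_{r+1},\ell'_1,\dots,\ell'_r)
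\]
is a bijection preserving the total. So if $e_1$ has law proportional to
$t^{|e|}$ and the layers have law $P_r$, independently of each other, the
same is true of their image.

The upper layers are determined by their initial state and by the clocks
passed to them. By induction on the number of rings, the passed clocks are
therefore independent with law proportional to $t^{|e|}$, and the current
lower layers are independent of them with law $P_r$. Finally, the ringing
times form a Poisson process of rate $n(1+t)$ that is independent of all
these variables.
\end{proof}

\begin{corollary}
In the stationary coded process, the word of each row $r$ is a stationary
ASEP, whose labels are the parts of $\lambda$ that are at least $r$.
\end{corollary}

\begin{proof}
For $r=1$ this follows from Theorem~\ref{thmMain}. For $r\geq2$, apply
Proposition~\ref{propBurke} to the layers $1,\dots,r-1$, conditionally on
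the initial upper layers. By Proposition~\ref{propGlobal}, each passed
clock $e_r$ replaces $\mu^r$ by $e_r\cdot\mu^r$.
\end{proof}

\section{A variation on the serving order}\label{secVar}

Other conventions can be used for balls with equal labels. For instance,
one may serve them from left to right, without giving priority to those
that stand above a free ball. This changes the set of multiline queues.

\begin{definition}
A \emph{serving rule} prescribes the order of the balls with a given label
as a function of the word $\mu$, of this label, and of the set of balls
that are free when its turn comes. As before, a ball that has a free ball
below it when it is served must take that ball.
\end{definition}

\begin{proposition}
All the results of Section~\ref{secMain} hold for the multiline queues
defined by any serving rule.
\end{proposition}

\begin{proof}
The definition of coded queues and formula~\eqref{eqLaw} are unchanged.
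For distinct labels there is only one rule, so the construction of $\phi$
is not affected. The rule enters Algorithm~\ref{algoSigma} only through
the list of Step 1. The proof of Proposition~\ref{propSigma} uses only
that this list depends on $\mu$ and on the free balls. The one other fact
that we used is that all pairings are trivial when
$B_{r+1}\subseteq B_r$, and this holds in any order.
\end{proof}

\end{document}
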